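# Polynomial-time minimax estimation of compositional functions using adaptive designs

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider nonparametric regression for functions obtained by composing unknown Hölder functions along a tree. We show that if the design points can be chosen sequentially, then the minimax rate is attained, up to a logarithmic factor, in polynomial time. This holds for all trees of constant arity with arbitrary smoothness indices, and for all trees with a common smoothness index. No monotonicity, identifiability or non-degeneracy condition is needed. For a given balanced tree the sample size and the running time are also polynomial in the dimension. In fixed dimension the procedure adapts to the tree and to the smoothness, and provides honest confidence balls of nearly optimal size.

## 1 Introduction

Deep neural networks are routinely fitted in dimensions where classical nonparametric theory predicts failure. A common explanation is that the functions of interest are compositional: they are built from components that each depend on a few arguments only.

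The approximation and statistical sides of this explanation are well understood. In [1] it was shown that a composition of $\beta$-smooth bivariate functions along a binary tree can be approximated within $\varepsilon$ by a network with of order $\varepsilon^{-2/\beta}$ parameters. Regression rates with exponents free of the input dimension were obtained in [2, 3, 4], and their minimax optimality was proved in [3]. These results, however, concern a global or nearly global minimizer of a non-convex empirical risk. No efficient way of computing it is known.

It is therefore natural to ask which compositional classes can be learned efficiently, and from what kind of data. Both questions are listed as open in Section 4.4 of [5]; see also [6]. Some restriction on the computational graph is necessary, since general circuits can compute pseudorandom functions [7]. Positive results cover special components, such as staircase polynomials [8] or hierarchies of polynomial features [9].

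When the function is a simulator or the outcome of an experiment, the design can be chosen. Recovery from chosen points has been studied for ridge functions [10] and sparse additive models [11]. For tree structures the standard tool is tensor cross approximation [12], whose error bounds depend on the quality of the selected submatrices [13]. The construction of learning algorithms with guarantees for tree tensor networks is described as an open challenge in [14]. Moreover, the approximation bound of [15] for binary compositions uses $\varepsilon^{-3/\beta}$ tensor coefficients rather than $\varepsilon^{-2/\beta}$, so estimating all of them would not give the minimax rate. In the Boolean setting, automata and read-once branching programs can be learned from noiseless queries by comparing prefixes on common suffixes [16, 17]. To the best of our knowledge, no polynomial-time procedure was known to attain the minimax rate for compositions of arbitrary Hölder functions along a tree, under any design.

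In this paper we construct such a procedure. It learns a basis one node at a time, and then estimates the coefficients of this basis from fresh observations. The components themselves are not identifiable and are never estimated. Instead, each partial input is replaced by a *sparse* combination of a few representative partial inputs. Sparsity allows us to determine each combination from about $\varepsilon^{-2}$ observations, whatever the number of representatives. For binary trees and $\beta\ge1$ this gives the optimal sample size $\varepsilon^{-2-2/\beta}$ up to logarithms. Our results concern sequentially chosen designs, and we make no claim for independent design points.

The paper is structured as follows. Section 2 contains the method, the assumptions and the main results. Section 3 deals with computation and Section 4 with the remaining limitations. The theorems are proved in Appendix A. The proofs rest on interpolation results given in Appendix B, on a property of Hölder compositions given in Appendix C, and on concentration results given in Appendix D.

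## 2 Main results

We observe
$$Y_i=f_0(X_i)+Z_i,\qquad Z_i\stackrel{iid}{\sim}N(0,\sigma^2),\qquad i=1,\dots,n,$$
where $f_0:[0,1]^d\to[-1,1]$ is measurable and $\sigma>0$ is known. The point $X_i\in[0,1]^d$ may be chosen on the basis of the earlier observations and of auxiliary randomness. The loss is measured in the norm $\|\cdot\|_2$ of $L_2(P)$, where $P$ is a distribution on $[0,1]^d$ from which we can draw unlabelled points. The running time counts arithmetic operations, comparisons and random draws.

Let $\mathcal T$ be a rooted tree with $D\ge2$ nodes, root $o$ and leaves $1,\dots,d$. The nodes other than the leaves are called internal, and they may have a single child. We write $A_v$ for the set of leaves in the subtree of $v$, and split $x=(u,z)$ into $u=x_{A_v}$ and the *context* $z=x_{-A_v}$. We enumerate the non-root nodes as $v_1,\dots,v_{D-1}$, with the leaves first and every child before its parent.

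### 2.1 Layerwise Sparse Interpolation (LSI)

The procedure takes as input the tree, integers $m,\ell\ge1$, grid sizes $M_1,\dots,M_d$ and numbers $\tau,\delta\in(0,1/2]$. We put
$$s=\binom{m+\ell}{m},\qquad \eta=1/D,\qquad J=\lceil\log_2(1/\tau)\rceil .$$

Each non-root node $v$ will receive a finite set $S_v\subset[0,1]^{A_v}$ of representatives. The set of *candidates* at $v$ is $U_v=[0,1]$ for a leaf, and $U_v=\prod_cS_c$ for an internal node, where $c$ runs over the children of $v$.

**Definition 2.1.** A *rule* at $v$ assigns to each $u\in U_v$ a *block* $b=(p_0,\dots,p_s)\in S_v^{s+1}$ and a vector $a\in[-\eta/s,\eta/s]^s$. It defines the interpolation operator
$$(I_vg)(u,z)=g(p_0,z)+\sum_{i=1}^sa_i\,g(p_i,z).$$
It also defines a *random rounding*, which keeps $z$ and replaces $u$ by $p_0$ with probability $1/(1+\eta)$, and by each of $p_1,\dots,p_s$ with probability $\eta/(s(1+\eta))$.

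Let $W_0\sim P$, and let $W_k$ be obtained from $W_{k-1}$ by the rounding at $v_k$, using independent randomness. Once the first $k$ rules are known, $W_k$ can be simulated without observing $f_0$. Note that the $A_{v_k}$-part of $W_{k-1}$ lies in $U_{v_k}$.

**Step 1: the leaves.** At leaf $j$, divide $[0,1]$ into $M_j$ equal intervals and each of these into $Q$ equal subintervals. Given $u$, let $p_0$ be the left endpoint of its subinterval. Let $p_1,\dots,p_{\ell+1}$ be equispaced points of its interval, with Lagrange polynomials $\mathcal L_i$, and set $a_i=\mathcal L_i(u)-\mathcal L_i(p_0)$. The remaining entries are $p_i=p_0$ and $a_i=0$. We take $Q=\lceil C_\ell sD\rceil$, with $C_\ell$ large enough that $|a_i|\le\eta/s$. The set $S_j$ consists of all points so used.

**Step 2: the hidden nodes.** Let $v=v_k$ be internal, and put
$$\lambda_v=\Big\lceil10s\log\frac{2D|U_v|}{\tau\delta}\Big\rceil,\qquad q_v=\lambda_v\sum_{j=0}^J4^j,\qquad r_{v,j}=\Big\lceil\frac{2\sigma^2\lambda_v}{4^j\tau^2}\Big\rceil .$$
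Every candidate receives a list of $q_v$ contexts, divided into levels $j=0,\dots,J$ of sizes $\lambda_v4^j$. There are two versions.

- *Shared lists*, used when $P$ is a product measure. All candidates have the same list, which consists of independent copies of $(W_{k-1})_{-A_v}$.
- *Separate lists*, used otherwise. We draw $\lceil8q_v|U_v|/\tau^2\rceil$ copies of $W_{k-1}$. The list of $u$ consists of the contexts of the first $q_v$ copies whose $A_v$-part equals $u$. If there are fewer such copies, the list is left empty.

For each level $j$ entry $z$ of a list and each $u'\in U_v$, we make $r_{v,j}$ observations at $(u',z)$ and denote their average by $\bar Y(u',z)$. A block $b\in U_v^{s+1}$ *covers* $u$ if there is an $a\in[-\eta/s,\eta/s]^s$ such that
$$\Big|\bar Y(u,z)-\bar Y(p_0,z)-\sum_{i=1}^sa_i\bar Y(p_i,z)\Big|\le4\cdot2^j\tau\tag{1}$$
for all $j$ and all level $j$ entries $z$ of the list of $u$. The block $(u,\dots,u)$ always covers $u$.

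We repeatedly select a block that covers the largest number of candidates not yet covered, until all are covered. The entries of the selected blocks form $S_v$. The rule assigns to $u$ a selected block covering it, together with a vector $a$ satisfying (1).

**Step 3: the last layer.** The rules define the data-driven basis functions
$$\hat\phi_u=I_{v_1}\cdots I_{v_{D-1}}1_{\{u\}},\qquad u\in U_o .$$
With $\lambda_o$ and $r_{o,0}$ defined as in Step 2, we average $r_{o,0}$ new observations at each $u\in U_o$ to get $\bar Y(u)$. The estimator $\hat f$ is $\sum_u\bar Y(u)\hat\phi_u$, truncated to $[-1,1]$.

Several ingredients have precedents. Comparing partial inputs on common contexts is the principle of [12, 16, 17]. The trade-off between the number of contexts and their precision is Levin's allocation strategy [18]. Freezing a learned basis and inferring only its coefficients from a separate sample is used for neural networks in [19].

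### 2.2 Assumptions on the regression function

Let $C^\gamma_m(L)$ be the set of functions on $[0,1]^m$ whose partial derivatives up to order $\lceil\gamma\rceil-1$ are bounded by $L$, those of the top order being Hölder continuous with exponent $\gamma-\lceil\gamma\rceil+1$ and constant $L$ in the maximum norm. We only require that each subtree acts on $f_0$ through a low-dimensional summary.

**Assumption 2.2.** There is an $L\ge1$ such that for every non-root node $v$
$$f_0(u,z)=H_v(g_v(u),z),\qquad H_v(\cdot,z)\in C^{\gamma_v}_{m_v}(L)\ \text{ for all }z,$$
for some map $g_v:[0,1]^{A_v}\to[0,1]^{m_v}$, where $1\le m_v\le m$ and $0<\gamma_v\le\ell+1$. At the leaves $m_v=1$ and $g_v$ is the identity.

The relevant complexity parameters are
$$t=\max_v\sum_{c\text{ child of }v}m_c,\qquad\rho=\max_v\sum_{c\text{ child of }v}\frac{m_c}{\gamma_c}.$$
Our main example is the tree-structured case of the class studied in [3].

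**Definition 2.3.** Let the internal node $v$ have $t_v$ children and smoothness index $\beta_v>0$, and let $K\ge1$. The class $\mathcal G(\mathcal T,\beta,K)$ consists of the functions $f_o$ defined recursively by $f_j(x)=x_j$ at the leaves and $f_v=h_v(f_c:c\text{ child of }v)$ at the internal nodes. Here $h_v\in C^{\beta_v}_{t_v}(K)$ takes values in $[0,1]$.

Write $w\succ v$ if $w$ is a strict ancestor of $v$, and set
$$\beta_v^*=\beta_v\prod_{w\succ v}\min(\beta_w,1),\qquad\rho^*=\max_v\frac{t_v}{\beta^*_v}.$$
By Lemma C.1 this class satisfies Assumption 2.2 with
$$m_v=1,\qquad L=C^{\operatorname{depth}(\mathcal T)},\qquad\rho=\max_v\frac{t_v}{\min_{w\succeq v}\beta_w^*}.\tag{2}$$

We have $\rho=\rho^*$ under the condition
$$t_v\le t_w\quad\text{or}\quad\beta_v^*\le\beta_w^*\qquad\text{for all internal nodes }w\succ v.\tag{3}$$
Indeed, if the minimum in (2) is attained at $w$ and is smaller than $\beta_v^*$, then $t_v/\beta_w^*\le t_w/\beta_w^*\le\rho^*$. Condition (3) holds if all $t_v$ are equal, if all $\beta_v$ are equal, or if all $\beta_v\le1$.

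### 2.3 Estimation and uncertainty quantification with LSI

We start with a non-asymptotic bound. Put $\kappa=1$ if $P$ is a product measure and $\kappa=2$ otherwise. The constant $C_1=C_1(m,\ell)$ is specified in Appendix B.

**Theorem 2.4.** Let Assumption 2.2 hold, and choose $M_j$ between $(C_1L/\tau)^{1/\gamma_j}$ and twice this number. Put $\Lambda=\log(DL/(\tau\delta))$. Then with probability at least $1-\delta$,
$$\|\hat f-f_0\|_2\le50\,D\tau\sqrt{\log_2(4/\tau)},$$
and the procedure uses at most
$$N=C\,D\,\tau^{-2}\Lambda^3\big\{D^t(L/\tau)^\rho\Lambda^t\big\}^\kappa$$
observations and $CN^{s+5}$ operations. The constant $C$ depends only on $t,\rho,s$ and $\sigma$.

The proof is given in Section A.1. Note that the dimension does not enter any of the exponents. Next we fix the sample size and compare the resulting rate with the best possible one.

**Theorem 2.5.** Let $\mathcal G=\mathcal G(\mathcal T,\beta,K)$ and let $\rho$ be as in (2). There are constants $c,C>0$ such that the following holds for all large $n$.

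(i) For every $P$, a suitably tuned LSI estimator uses at most $n$ observations, runs in time polynomial in $n$, and satisfies
$$\sup_{f_0\in\mathcal G}\mathbb E_{f_0}\|\hat f-f_0\|_2^2\le C\,n^{-2/(2+\kappa\rho)}(\log n)^{4+\kappa t}.$$

(ii) If $P$ is uniform, then every estimator based on $n$ sequentially chosen observations has maximal risk over $\mathcal G$ at least $c\,n^{-2/(2+\rho^*)}$.

In particular, for uniform $P$ and under (3), the minimax rate $\max_vn^{-2\beta^*_v/(2\beta_v^*+t_v)}$ is attained in polynomial time up to a logarithmic factor.

We prove this in Section A.2. The rate coincides with the one derived in [3] for random design. Choosing the design therefore does not improve the rate, but it makes the rate computable.

In practice the tree and the smoothness are unknown, and the user also needs to know how accurate the output is. In fixed dimension both problems are solved by one validation step.

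**Theorem 2.6.** Fix $d,\bar D,m,\ell$ and a product measure $P$. There is a polynomial-time procedure, depending only on these quantities, $\sigma$ and $n$, which uses at most $n$ observations and returns a function $\tilde f$ and a radius $\hat r$ with the following properties for all large $n$.

(i) For every measurable $f_0:[0,1]^d\to[-1,1]$,
$$\mathbb P_{f_0}\big(\|\tilde f-f_0\|_2\le\hat r\big)\ge1-1/n .$$

(ii) For all $L$ and $\rho$ there is a constant $C$ such that
$$\mathbb P_{f_0}\big(\hat r\le C\,n^{-1/(2+\rho)}(\log n)^C\big)\ge1-2/n,$$
uniformly over all $f_0$ satisfying Assumption 2.2 with these parameters for some tree with at most $\bar D$ nodes.

The proof can be found in Section A.3. The radius may be of smaller order than $n^{-1/4}$. This does not contradict the lower bounds for honest confidence sets in [20, 21], because our design contains many replicates.

## 3 Computational analysis

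### 3.1 Implementation details

Whether a block covers a candidate is a linear feasibility problem with $s$ variables and at most $2q_v+2s$ constraints. For fixed $s$ it can be solved in $O(q_v)$ operations [22]. There are $|U_v|^{s+2}$ pairs of blocks and candidates. Given the answers, the greedy selection takes $O(|U_v|^{s+3})$ operations.

Simulating $W_k$ requires one table look-up and one random draw per node. To evaluate $\hat f(x)$, we pass a vector of weights on $S_v$ from the leaves to the root. The weight of a candidate is the product of the weights of its components, and the rule distributes it over its block. One evaluation thus costs $O(\sum_v|U_v|)$ operations, the sum being over the internal nodes, plus a search in each leaf grid.

### 3.2 Balanced binary trees

Consider the model of [1]: a given balanced binary tree with $\beta_v=\beta\ge1$ at all internal nodes, and uniform $P$. Then $D<2d$, $\rho=2/\beta$, $s=\max(\lceil\beta\rceil,2)$, and $L\le d^C$ by (2). By Theorem 2.4, accuracy $\varepsilon\le1/2$ is reached with probability $1-\delta$ from
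$$d^{C}\,\varepsilon^{-2-2/\beta}\log^C\frac{1}{\varepsilon\delta}$$
observations, in time polynomial in this number. Here $C$ depends only on $\beta,K$ and $\sigma$. By Theorem 2.5 the exponent of $\varepsilon$ is optimal.

## 4 Discussion

We have shown that, with a sequential design, tree-structured compositions can be estimated at the minimax rate in polynomial time, uniformly over the class. The inner values of the composition need not be observed, and the components may be flat, oscillating or non-injective.

The result has limits. Each variable enters at one leaf only. If $P$ is not a product measure, or if (3) fails, the exponent is still free of the dimension, but we have not shown it to be optimal. The second case occurs when a rough component of small arity sits above a smooth component of large arity. The search over trees in Theorem 2.6 is not polynomial in $d$. Finally, the degree of the running time is large, and we have not studied the method numerically.

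## References

1. H. N. Mhaskar and T. Poggio. Deep vs. shallow networks: an approximation theory perspective. *Anal. Appl.* 14 (2016).
2. B. Bauer and M. Kohler. On deep learning as a remedy for the curse of dimensionality in nonparametric regression. *Ann. Statist.* 47 (2019).
3. J. Schmidt-Hieber. Nonparametric regression using deep neural networks with ReLU activation function. *Ann. Statist.* 48 (2020).
4. M. Kohler and S. Langer. On the rate of convergence of fully connected deep neural network regression estimates. *Ann. Statist.* 49 (2021).
5. D. A. Danhofer, D. D'Ascenzo, R. Dubach and T. Poggio. Position: a theory of deep learning must include compositional sparsity. arXiv:2507.02550.
6. H. Zhou, C. Dovrolis and S. Mussmann. Learning computational structure for sample-efficient prediction. arXiv:2610.28555.
7. O. Goldreich, S. Goldwasser and S. Micali. How to construct random functions. *J. ACM* 33 (1986).
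8. E. Abbe, E. Boix-Adserà, M. Brennan, G. Bresler and D. Nagaraj. The staircase property: how hierarchical structure can guide deep learning. arXiv:2108.10573.
9. H. Tabanelli, Y. Dandi, L. Pesce and F. Krzakala. Deep learning of compositional targets with hierarchical spectral methods. arXiv:2602.10867.
10. A. Cohen, I. Daubechies, R. DeVore, G. Kerkyacharian and D. Picard. Capturing ridge functions in high dimensions from point queries. *Constr. Approx.* 35 (2012).
11. H. Tyagi and J. Vybíral. Learning general sparse additive models from point queries in high dimensions. arXiv:1801.08499.
12. I. Oseledets and E. Tyrtyshnikov. TT-cross approximation for multidimensional arrays. *Linear Algebra Appl.* 432 (2010).
13. Z. Qin, A. Lidiak, Z. Gong, G. Tang, M. B. Wakin and Z. Zhu. Error analysis of tensor-train cross approximation. arXiv:2207.04327.
14. C. Haberstich, A. Nouy and G. Perrin. Active learning of tree tensor networks using optimal least-squares. arXiv:2104.13436.
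15. M. Bachmayr, A. Nouy and R. Schneider. Approximation by tree tensor networks in high dimensions: Sobolev and compositional functions. *Pure Appl. Funct. Anal.* 8 (2023).
16. D. Angluin. Learning regular sets from queries and counterexamples. *Inform. and Comput.* 75 (1987).
17. P. Gopalan, A. Klivans and R. Meka. Learning functions of halfspaces using prefix covers. *COLT* (2012).
18. L. A. Levin. One way functions and pseudorandom generators. *Combinatorica* 7 (1987).
19. S. Franssen and B. Szabó. Uncertainty quantification for nonparametric regression using empirical Bayesian neural networks. arXiv:2204.12735.
20. K.-C. Li. Honest confidence regions for nonparametric regression. *Ann. Statist.* 17 (1989).
21. J. Robins and A. van der Vaart. Adaptive nonparametric confidence sets. *Ann. Statist.* 34 (2006).
22. N. Megiddo. Linear programming in linear time when the dimension is fixed. *J. ACM* 31 (1984).
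23. R. Castro, R. Willett and R. Nowak. Faster rates in regression via active learning. *NIPS* (2005).
24. S. A. Goreinov and E. E. Tyrtyshnikov. The maximal-volume concept in approximation by low-rank matrices. *Contemp. Math.* 280 (2001).
25. R. Pollack and M.-F. Roy. On the number of cells defined by a set of polynomials. *Mathematika* 40 (1993).

## A Proof of the main results

For a node $v$, a candidate $u$, a block $b$ and a vector $a\in[-\eta/s,\eta/s]^s$, we define the residual
$$R_{u,b,a}(z)=f_0(u,z)-f_0(p_0,z)-\sum_{i=1}^sa_if_0(p_i,z).$$
It satisfies $|R_{u,b,a}|\le2+\eta\le3$. We write $\mathbb E_W$ for the expectation over the chain $(W_k)$ with the rules held fixed. The value of $C$ may change from line to line.

### A.1 Proof of Theorem 2.4

We apply Lemma D.2 at each internal node, conditionally on the earlier steps. With probability at least $1-\delta$ all its conclusions hold, and we work on this event.

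*The error.* By Definition 2.1, $|I_vg|$ is at most $1+\eta$ times the expectation of $|g|$ after the rounding at $v$. Iterating this and using $(1+\eta)^D\le e$, we get
$$|I_{v_1}\cdots I_{v_k}g(x)|\le e\,\mathbb E_W\big(|g(W_k)|\,\big|\,W_0=x\big).$$
Jensen's inequality then gives
$$\|I_{v_1}\cdots I_{v_k}g\|_2\le e\,\big(\mathbb E_Wg(W_k)^2\big)^{1/2}.\tag{4}$$

Next we use the telescoping identity
$$f_0-\sum_{u\in U_o}\bar Y(u)\hat\phi_u=\sum_{k=1}^{D-1}I_{v_1}\cdots I_{v_{k-1}}(f_0-I_{v_k}f_0)+I_{v_1}\cdots I_{v_{D-1}}(f_0-\bar Y).$$
In view of (4), the $k$th summand has norm at most $e\tau$ if $v_k$ is a leaf, by Lemma B.1. It has norm at most $18e\tau\sqrt{J+1}$ if $v_k$ is internal, by Lemma D.2. The last term has norm at most $e\tau$, since $|\bar Y-f_0|\le\tau$ on $U_o$. Truncation does not increase the error. As $18e<50$ and $J+1\le\log_2(4/\tau)$, the first assertion follows.

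*The number of observations.* Let $\Gamma$ be the maximum of $\log|U_v|$ over the internal nodes. By Lemmas B.1 and D.2, every non-root node $c$ satisfies
$$|S_c|\le C\,D^{m_c}(C_1L/\tau)^{m_c/\gamma_c}(1+\Gamma).$$
An internal node $v$ has at most $t$ children. Multiplying over them gives
$$|U_v|\le C\,D^t(L/\tau)^\rho(1+\Gamma)^t.$$
Taking logarithms and maximizing over $v$ yields $\Gamma\le C\Lambda+t\log(1+\Gamma)$, and hence $\Gamma\le C\Lambda$. Consequently $\lambda_v\le C\Lambda$.

Since $\sum_{j\le J}4^j\le6/\tau^2$, the number of observations made at $v$ is at most
$$|U_v|^\kappa\sum_{j=0}^J\lambda_v4^jr_{v,j}\le|U_v|^\kappa\,\frac{6\lambda_v+2\sigma^2\lambda_v^2(J+1)}{\tau^2}\le C|U_v|^\kappa\frac{\Lambda^3}{\tau^2}.\tag{5}$$
Summing over the nodes gives the bound $N$.

*The running time.* Each of $D$, $|U_v|$, $q_v$ and $\tau^{-2}$ is at most $N$. By Section 3.1, the linear programs and the greedy selections take $O(N^{s+4})$ operations in total. At each node we draw $O(N^3)$ copies of $W_{k-1}$, at a cost of $O(N^2)$ each, which gives $O(N^6)$ operations in total. Since $s\ge2$, this completes the proof. ∎

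### A.2 Proof of Theorem 2.5

(i) We apply Theorem 2.4 with the parameters (2), $\delta=1/n$ and
$$\tau=C\big((\log n)^{3+\kappa t}/n\big)^{1/(2+\kappa\rho)},$$
where $C$ is so large that $N\le n$. If at some node the left-hand side of (5) exceeds the remaining budget, we stop and return zero. This makes the running time polynomial on every event, and it does not happen on the event of Theorem 2.4. The risk is therefore at most $C\tau^2\log n+4/n$, which gives the stated bound.

(ii) We combine the hypotheses of [3] with Assouad's argument for sequential designs, as in [23]. Let $v$ attain the maximum in $\rho^*$ and put $\theta=\prod_{w\succ v}\min(\beta_w,1)$. At each $w\succ v$ let $h_w$ be the power $\min(\beta_w,1)$ of the argument leading to $v$. At all other internal nodes except $v$, let $h_w$ be its first argument. The arguments of $h_v$ are then $t_v$ distinct coordinates of $x$.

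Fix a smooth nonzero function $\omega$ with values in $[0,1]$ and support in $(0,1)^{t_v}$. Let $\omega_i$, $i=1,\dots,M^{t_v}$, be its rescaled copies on the cubes of side $1/M$. For $B\in\{0,1\}^{M^{t_v}}$ take $h_v=c_0M^{-\beta_v}\sum_iB_i\omega_i$, which lies in $C^{\beta_v}_{t_v}(K)$ for a small enough $c_0\le1$. The resulting member of $\mathcal G$ is
$$f_B=\alpha\sum_iB_i\omega_i^\theta,\qquad\alpha=c_0^\theta M^{-\beta_v^*}.$$
We choose $M=\lceil(n/\sigma^2)^{1/(2\beta_v^*+t_v)}\rceil$, so that $n\alpha^2\le\sigma^2M^{t_v}$.

Let $N_i$ be the number of design points whose $t_v$ relevant coordinates lie in the support of $\omega_i$. Let $B^i$ be $B$ with the $i$th entry changed. By the chain rule, the Kullback–Leibler divergence between the laws of the data under $B$ and $B^i$ is at most $\alpha^2\mathbb E_BN_i/(2\sigma^2)$. Its average over $i$ is at most $1/2$. By the Pinsker and Jensen inequalities, the average total variation distance is at most $1/2$. Hence any estimator of $B$ errs on an expected fraction of at least $1/4$ of the entries when $B$ is uniform.

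Given an estimator of $f_0$, estimate $B_i$ by the closer of the two alternatives on the $i$th cube. Each error contributes at least $\alpha^2M^{-t_v}\int\omega^{2\theta}/4$ to the squared loss. The risk is thus at least $\alpha^2\int\omega^{2\theta}/16$, which is of order $n^{-2/(2+\rho^*)}$. ∎

### A.3 Proof of Theorem 2.6

*The candidate estimators.* We run LSI with $\delta=1/n$ for every tree with at most $\bar D$ nodes, every $\tau\in[1/n,1/2]$ that is a power of two, and all powers of two $M_1,\dots,M_d\le n$. There are $G\le C(\log n)^{d+1}$ runs. Each gets a budget of $n/(2G)$ observations and is stopped as in Section A.2 if it would exceed it.

Suppose that Assumption 2.2 holds. Then one of the runs has the right tree, a value $\tau$ of order $(G(\log n)^{3+t}/n)^{1/(2+\rho)}$ for which $N\le n/(2G)$, and grid sizes as in Theorem 2.4. These grid sizes are available because they are at most $C\tau^{-\rho}\le n$. With probability at least $1-1/n$ this run has error at most
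$$\varepsilon_n=Cn^{-1/(2+\rho)}(\log n)^C.$$

*Validation.* Put $\lambda=\lceil24\log n\rceil$. Consider all $r=2^{-k}$, $k\ge0$, with $r\ge r_n=C_2(\log n)^{3/2}/\sqrt n$. For each such $r$ and each $j=0,\dots,k$, draw $\lambda4^j$ new points from $P$. Average $\lceil2\sigma^2\lambda/(4^jr^2)\rceil$ observations at each of them. This uses at most $C(\log n)^3/r^2$ observations for each $r$, and at most $n/2$ in total if $C_2$ is large.

We say that a candidate estimator $g$ *passes at* $r$ if, for every $j$, at most $\lambda/2$ of the level $j$ points satisfy $|\bar Y-g|>2\cdot2^jr$. Let $r=2^{-k}$ be the smallest value at which some candidate passes. We let $\tilde f$ be such a candidate and put $\hat r=3r\sqrt{1+4k}$. If no candidate ever passes, we put $\tilde f=0$ and $\hat r=1$.

Except with probability $2ne^{-\lambda}$, every level $j$ average is within $2^jr$ of $f_0$. Conditionally on the candidates, Chernoff's bounds give the following for each $g$, $r$ and $j$.

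- If $P(|g-f_0|>3\cdot2^jr)>4^{-j}$, then the expected number of level $j$ points in this set exceeds $\lambda$. Their number exceeds $\lambda/2$, except with probability $e^{-\lambda/8}$.
- If $\|g-f_0\|_2\le r/2$, then the expected number of level $j$ points with $|g-f_0|>2^jr$ is at most $\lambda/4$. Their number is at most $\lambda/2$, except with probability $e^{-\lambda/12}$.

The number of triples $(g,r,j)$ is at most a power of $\log n$. So for large $n$ all these statements hold simultaneously with probability at least $1-1/n$.

On this event, a candidate passing at $r=2^{-k}$ satisfies $P(|g-f_0|>3\cdot2^jr)\le4^{-j}$ for all $j\le k$. Lemma D.1 gives $\|g-f_0\|_2\le3r\sqrt{1+4k}$, which proves (i). Moreover, a candidate with error at most $\varepsilon_n$ passes at the power of two in $[2\varepsilon_n,4\varepsilon_n)$, which lies in $[r_n,1]$ for large $n$. Therefore $\hat r\le C\varepsilon_n\sqrt{\log n}$, which proves (ii). ∎

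## B Sparse interpolation

By Taylor's theorem there is a constant $C_0=C_0(m,\ell)\ge1$ with the following property. On a cube of side $h\le1$, every function in $C^{\gamma_v}_{m_v}(L)$ is within $C_0Lh^{\gamma_v}$ of a polynomial of degree at most $\ell$. We set $C_1=3C_0$.

Suppose that $g_v(u),g_v(p_0),\dots,g_v(p_s)$ lie in one cube of side $h\le(\tau/(C_1L))^{1/\gamma_v}$, and that
$$\pi(g_v(u))=\pi(g_v(p_0))+\sum_{i=1}^sa_i\,\pi(g_v(p_i))\tag{6}$$
for all polynomials $\pi$ of degree at most $\ell$. Subtracting from $H_v(\cdot,z)$ its approximating polynomial, we obtain
$$\sup_z|R_{u,b,a}(z)|\le(2+\eta)C_0Lh^{\gamma_v}\le\tau.\tag{7}$$

**Lemma B.1.** Under the conditions of Theorem 2.4, every leaf $j$ satisfies $|f_0-I_jf_0|\le\tau$ everywhere, and $|S_j|\le CD(C_1L/\tau)^{1/\gamma_j}$.

*Proof.* Lagrange interpolation reproduces polynomials of degree $\ell$, so
$$\pi(u)-\pi(p_0)=\sum_i\big(\mathcal L_i(u)-\mathcal L_i(p_0)\big)\pi(p_i).$$
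This is (6), and (7) gives the first assertion. The second follows from $|S_j|\le M_j(Q+\ell+1)$. ∎

The next lemma is the key to the rate. The number of blocks it provides depends on the dimension of the summary $g_v$, and not on the number of candidates.

**Lemma B.2.** Let Assumption 2.2 hold, let $v$ be a non-root node and let $U\subset[0,1]^{A_v}$ be finite. There is a family of at most
$$B_v=C\,D^{m_v}(C_1L/\tau)^{m_v/\gamma_v}$$
blocks in $U^{s+1}$ with the following property. For every $u\in U$ there are a block $b$ in the family and a vector $a\in[-\eta/s,\eta/s]^s$ with $\sup_z|R_{u,b,a}(z)|\le\tau$.

*Proof.* Partition $[0,1]^{m_v}$ into $\lceil(C_1L/\tau)^{1/\gamma_v}\rceil^{m_v}$ equal cubes. Fix one cube, and let $U'$ be the set of those $u\in U$ that $g_v$ maps into it. We may assume that $U'$ is not empty. It suffices to find $CD^{m_v}$ blocks in $(U')^{s+1}$ such that (6) can be satisfied for every $u\in U'$.

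Let $\mu(u)$ be the vector of all monomials of degree at most $\ell$, evaluated at $g_v(u)$. The vectors $\mu(u)$, $u\in U'$, span a space of dimension $s'\le s$. As in [24], choose $p_1,\dots,p_{s'}\in U'$ so that the volume spanned by $\mu(p_1),\dots,\mu(p_{s'})$ is maximal. By Cramer's rule,
$$\mu(u)=\sum_{i=1}^{s'}c_i(u)\mu(p_i),\qquad|c_i(u)|\le1,\qquad u\in U'.$$
Each $c_i(u)$ is a linear function of $\mu(u)$, and hence a polynomial of degree at most $\ell$ in $g_v(u)$.

Group the elements of $U'$ according to the integer vector $(\lfloor sDc_i(u)\rfloor)_{i\le s'}$. This vector is determined by the signs of the polynomials $c_i-k/(sD)$ with integers $|k|\le sD$, of which there are at most $s(2sD+1)$. We use the classical bound that $q$ real polynomials of degree at most $\ell$ in $m_v$ variables realize at most $C(m_v,\ell)q^{m_v}$ sign vectors in $\{-,0,+\}^q$ [25]. It shows that there are at most $CD^{m_v}$ groups.

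Pick an element $p_0$ in each group and form the block $(p_0,p_1,\dots,p_{s'})$, padded with copies of $p_0$. For $u$ in the group of $p_0$, put $a_i=c_i(u)-c_i(p_0)$ for $i\le s'$ and $a_i=0$ otherwise. Then $|a_i|\le1/(sD)=\eta/s$ and $\mu(u)=\mu(p_0)+\sum_ia_i\mu(p_i)$, which is (6). ∎

## C Compositions of Hölder functions

**Lemma C.1.** Every $f_0\in\mathcal G(\mathcal T,\beta,K)$ satisfies Assumption 2.2 with
$$g_v=f_v,\qquad m_v=1,\qquad\gamma_v=\min_{w\succ v}\beta^*_w,\qquad L=C^{\operatorname{depth}(\mathcal T)},$$
and any $\ell\ge1$ with $\ell+1\ge\beta_o$. The constant $C$ depends only on $K$ and $\max_w\beta_w$.

*Proof.* The variables in $A_v$ affect $f_0$ only through $f_v$. Once the context is fixed, each ancestor $w$ of $v$ acts as a univariate function in $C^{\beta_w}_1(K)$ with values in $[0,1]$. The function $H_v(\cdot,z)$ is the composition of these functions. We build it from the root downwards.

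Let $F\in C_1^\gamma(L')$ and $h\in C_1^\beta(K)$, with $h$ taking values in $[0,1]$. If $\gamma,\beta>1$, then $h$ is Lipschitz. Each derivative of $F\circ h$ is a sum of products of one factor $F^{(i)}\circ h$ and derivatives of $h$. Hence $F\circ h\in C_1^{\min(\gamma,\beta)}(CL')$. In the other cases, composing the Hölder inequalities shows that $F\circ h$ belongs to $C_1^{\gamma'}(KL')$ with $\gamma'=\min(\gamma,1)\min(\beta,1)$.

Thus the radius grows by a constant factor at each ancestor. The final smoothness is $\min_{w\succ v}\beta_w$ if all these indices exceed one, and $\prod_{w\succ v}\min(\beta_w,1)$ otherwise. In the first case $\beta^*_w=\beta_w$ for all $w\succ v$. In the second case every $\beta^*_w$ is at least the product, with equality at the lowest ancestor having $\beta_w\le1$. In both cases the smoothness equals $\gamma_v$, and $\gamma_v\le\beta_o$. ∎

## D Concentration results for a single node

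We first record how tail bounds on dyadic scales control a second moment.

**Lemma D.1.** Let $\nu$ be a probability measure and $r>0$. If $|g|\le2^kr$ and $\nu(|g|>2^jr)\le4^{-j}$ for $0\le j<k$, then $\int g^2\,d\nu\le r^2(1+4k)$.

*Proof.* Integrate the inequality $g^2\le r^2+\sum_{j<k}4^{j+1}r^2\,1\{|g|>2^jr\}$. ∎

**Lemma D.2.** Let Assumption 2.2 hold and let $v$ be an internal node. Conditionally on the earlier steps, the following holds with probability at least $1-\delta/D$. If $v=o$, then $|\bar Y-f_0|\le\tau$ on $U_o$. If $v=v_k$, then
$$|S_v|\le(s+1)B_v(1+\log|U_v|)\qquad\text{and}\qquad\mathbb E_W(f_0-I_vf_0)^2(W_{k-1})\le18^2\tau^2(J+1).$$

*Proof.* Write $U=U_v$, $\lambda=\lambda_v$ and $\xi=2D|U|/(\tau\delta)$. Then $\xi\ge16$ and $e^{-\lambda}\le\xi^{-10s}$. For the root only the event $E_1$ below is needed, so let $v=v_k$.

Let $\nu_u$ be the conditional law of $(W_{k-1})_{-A_v}$ given $(W_{k-1})_{A_v}=u$. Each earlier rounding acts either inside $A_v$ or inside its complement. So if $P$ is a product measure, the two parts of $W_{k-1}$ are independent, and we may take all $\nu_u$ equal to the marginal law of the context. With separate lists we condition on the $A_v$-parts of the simulated copies when bounding the probability of $E_2$. In both versions a non-empty list of $u$ then consists of independent draws from $\nu_u$. We introduce three events.

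*The event $E_1$:* every level $j$ average is within $2^j\tau$ of the corresponding value of $f_0$. There are at most $6\lambda|U|^2/\tau^2$ averages, and each fails with probability at most $2e^{-\lambda}$. Hence
$$\mathbb P(E_1^c)\le\xi^2\lambda e^{-\lambda}\le\xi^2e^{-\lambda/2}\le\xi^{-3}.$$

*The event $E_2$:* let $\mathcal A$ be the set of vectors in $[-\eta/s,\eta/s]^s$ whose entries are integer multiples of $\tau/s$. For all $u$ with a non-empty list, all $b\in U^{s+1}$, all $a'\in\mathcal A$ and all $j\le J$, if
$$\nu_u\big(|R_{u,b,a'}|>8\cdot2^j\tau\big)>4^{-j},$$
then some level $j$ context of $u$ lies in this set. Each of these requirements fails with probability at most $(1-4^{-j})^{\lambda4^j}\le e^{-\lambda}$. There are at most $|U|^{s+2}(2/\tau)^s(J+1)\le\xi^{s+2}$ of them, so $\mathbb P(E_2^c)\le\xi^{-3}$.

*The event $E_3$:* every $u$ that has probability at least $\tau^2/|U|$ under $(W_{k-1})_{A_v}$ has a non-empty list. This is automatic for shared lists. For separate lists the expected number of copies with $A_v$-part $u$ is at least $8q_v$. Chernoff's bound gives $\mathbb P(E_3^c)\le|U|e^{-q_v}\le\xi^{-3}$.

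The three events hold together with probability at least $1-3\xi^{-3}\ge1-\delta/D$, and we work on their intersection. By $E_1$, the left-hand side of (1) differs from $|R_{u,b,a}(z)|$ by at most $3\cdot2^j\tau$.

*The size of $S_v$.* It follows that the $B_v$ blocks of Lemma B.2 cover all candidates in the sense of (1). So each greedy selection covers at least a fraction $1/B_v$ of the remaining candidates, and at most $B_v(1+\log|U|)$ blocks are selected. This proves the first assertion.

*The error.* Let $u$ have a non-empty list, and let $(b,a)$ be assigned to it by the rule. Then $|R_{u,b,a}|\le7\cdot2^j\tau$ at all its level $j$ contexts. Round $a$ towards zero to get $a'\in\mathcal A$. Since $|f_0|\le1$, this changes the residual by at most $\tau$ everywhere. Hence $|R_{u,b,a'}|\le8\cdot2^j\tau$ at all level $j$ contexts of $u$, and $E_2$ gives
$$\nu_u\big(|R_{u,b,a}|>9\cdot2^j\tau\big)\le\nu_u\big(|R_{u,b,a'}|>8\cdot2^j\tau\big)\le4^{-j},\qquad j=0,\dots,J.$$
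As $|R_{u,b,a}|\le3\le9\cdot2^J\tau$, Lemma D.1 yields
$$\int R_{u,b,a}^2\,d\nu_u\le81\tau^2(1+4J).$$
By $E_3$, the candidates with an empty list have total probability at most $\tau^2$, and their squared residuals are at most $9$. Averaging over $u$, we conclude that
$$\mathbb E_W(f_0-I_vf_0)^2(W_{k-1})\le81\tau^2(1+4J)+9\tau^2\le18^2\tau^2(J+1).\qquad∎$$
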